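\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ts}{{\theta^\star}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A Short Proof of the Estimating-Equation Rate\\ for Compact-Memory Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
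\maketitle

\begin{abstract}
Davis and Kresin showed that generalized method of moments estimators built from compensator moments of a multivariate, nonlinear, compact-memory Hawkes process have error \(\mathcal O(\sqrt{\log(T)/T})\), uniformly in the true parameter and outside an event of polynomially small probability. We give a short proof under the same assumptions. The process restarts after every empty memory window, and two supermartingale bounds show that such windows recur quickly. Chernoff's method for independent sums then gives a uniform law of large numbers whose radius is already \(\sqrt{\log(T)/T}\), and the theorem follows by the triangle inequality. The argument needs no coupling, no cluster representation, no martingale Bernstein inequality and no empirical Jacobian. The same uniform law yields asymptotic normality, two-step weighting, almost-sure rates and the corresponding results for maximum likelihood.
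\end{abstract}

\section{Introduction}\label{sec:intro}
A point process \(N\) with conditional intensity \(\lambda(t;\ts)\) obeys the compensator identity
\[
\E_\ts\{\dd N(t)-\lambda(t;\ts)\,\dd t\mid\mathcal F_{t-}\}=0 .
\]
Each predictable weight \(H\) therefore defines an estimating function
\begin{equation}\label{eq:psi}
\Psi_T^H(\theta)=\int_0^T H(t;\theta)\{\dd N(t)-\lambda(t;\theta)\,\dd t\}
\end{equation}
that is centred at the truth. The likelihood score, the least-squares gradient and the Tak\'acs--Fiksel equations all have this form. \citet{DK} treat the whole family at once for Hawkes processes with compact memory, nonlinear links and signed kernels. Their main theorem (their Theorem~2.4) gives the generalized method of moments (GMM) estimator a uniform high-probability rate of \(\sqrt{\log(T)/T}\).

Their proof has two stages. The first couples processes through the Poisson embedding of \citet{BM}, imports count moments from \citet{Leblanc}, and adapts the blocking argument of \citet{HRR}. It produces a uniform law with radius \(\log^{q_0}(T)/\sqrt T\) for some \(q_0\ge1\), which is too wide to give the theorem directly. The second stage recovers the lost logarithms. It applies the martingale inequality of \citet{DvZ}, localizes the estimator, and controls the empirical Jacobian uniformly.

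Another way to handle the dependence is regeneration at empty windows. \citet{CGMT} developed it for univariate processes with inhibition and obtained concentration for bounded window functionals. \citet{SRR} extended it to multivariate nonlinear models in a study of posterior contraction, and \citet{Graham} treated linear processes with unbounded memory. In these papers the regeneration time is controlled through the clusters of a linear Hawkes process, dominating the given one if necessary, and an associated \(M/G/\infty\) queue.

We take the idea of regeneration from this literature and add two observations. First, the regeneration time can be bounded directly from the intensity, by two short supermartingale computations whose constants are uniform in the parameter. Second, regeneration applies to the whole of \eqref{eq:psi}, including its \(\dd N\) part, and at every \(\theta\). It gives deviations of order \(\sqrt{T\log T}\) outside an event of arbitrarily small polynomial probability, so a union bound over a polynomial net changes only the constant. No logarithm is lost, and the second stage above becomes unnecessary.

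Section~\ref{sec:main} sets out the model and the results, and Section~\ref{sec:scope} records which assumptions are used. Section~\ref{sec:mechanism} states the concentration theorem and explains its proof, and Section~\ref{sec:discussion} concludes. The proofs are in the supplement below. The main theorem needs only Section~\ref{app:conc} and Section~\ref{app:gmm} up to the end of Section~\ref{app:rate}.

\section{Model, estimators, and main results}\label{sec:main}
The setting and the statements in this section are those of \citet{DK}.

\subsection{Compact-memory Hawkes processes}
Fix a memory length \(A>0\) and a parameter set \(\Theta\subset\R^p\). Under \(\Prob_\theta\), the simple point process \(N=(N_1,\dots,N_D)\) on \(\R\) is stationary, has finite mean intensity, and has conditional intensities
\begin{equation}\label{eq:model}
\lambda_i(t;\theta)=\phi_{\theta,i}\Bigl(\nu_{\theta,i}+\sum_{j=1}^D\int_{[t-A,t)}h_{\theta,ij}(t-s)\,\dd N_j(s)\Bigr),\qquad i=1,\dots,D.
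\end{equation}
The kernels may have either sign. Existence of this law under the stability condition below is due to \citet[Theorem~7]{BM}. The true parameter \(\ts\) lies in a compact subset \(\Theta_0\) of the interior of \(\Theta\).

A \emph{window} is a finite \(D\)-type configuration \(x\) on \([-A,0)\), and \(|x|\) is its number of points. We write \(G_tN\) for \(N|_{[t-A,t)}\) shifted to \([-A,0)\), and \(N(I)\) for the number of points of all types in \(I\). A family \(\{Z_\xi:\xi\in\Xi\}\) of measurable functions of a window is called \emph{regular} if, for some \(B,m\ge0\) and all \(\xi,\xi',x\),
\begin{equation}\label{eq:regular}
|Z_\xi(x)|\le B(1+|x|)^m,\qquad |Z_\xi(x)-Z_{\xi'}(x)|\le B(1+|x|)^m\norm{\xi-\xi'} .
\end{equation}
For vectors and matrices this is meant entrywise. Sums and products of regular families are regular. Norms are Euclidean or operator norms.

\subsection{Compensator moments}
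Let \(H(t;\theta)\in\R^{q\times D}\), \(q\ge p\), be a function of \(G_tN\), and put \(m_T(\theta)=T^{-1}\Psi_T^H(\theta)\). For a positive-definite matrix \(W\), the GMM estimator \(\hat\theta_H\) is any measurable minimizer over \(\Theta\) of \(m_T(\theta)^\top Wm_T(\theta)\). With \(D_\theta=\partial_\theta\lambda\) and \(\Lambda=\diag(\lambda_1,\dots,\lambda_D)\), define
\begin{align*}
g_H(\theta,\ts)&=\E_\ts[H(0;\theta)\{\lambda(0;\ts)-\lambda(0;\theta)\}],&
A_H(\theta)&=\E_\theta[(HD_\theta)(0;\theta)],\\
\hat\Omega_{H,T}(\theta)&=\frac1T\int_0^T(H\Lambda H^\top)(t;\theta)\,\dd t,&
\Omega_H(\theta)&=\E_\theta[(H\Lambda H^\top)(0;\theta)] .
\end{align*}
The log-likelihood is \(\ell_T(\theta)=\sum_i\int_0^T\{\log\lambda_i(t;\theta)\,\dd N_i(t)-\lambda_i(t;\theta)\,\dd t\}\). Its gradient is \(\Psi_T^H\) for the score weight \(H=D_\theta^\top\Lambda^{-1}\). For that weight, \(A_H\) and \(\Omega_H\) both equal the Fisher information \(I(\theta)\).

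\subsection{Standing assumptions}
\begin{assumption}[Standing assumptions]\label{ass}
The dimensions \(p,q,D\) are fixed.
\begin{enumerate}[label={\rm(\alph*)}]
\item \emph{(Links.)} \(\Theta\) is a compact subset of a compact convex set \(K_\Theta\). Let \(\mathcal X_i\) be the set of values that the argument of \(\phi_{\theta,i}\) in \eqref{eq:model} can take for \(\theta\in K_\Theta\). The baseline \(\nu_{\theta,i}\) is \(C^3\) near \(K_\Theta\), and \(\phi_{\theta,i}(x)\) is \(C^3\) near \(K_\Theta\times\mathcal X_i\). On the latter set, \(\phi_{\theta,i}\ge\underline\lambda>0\), \(\partial_x\phi_{\theta,i}\) is bounded, and the derivatives up to order three grow at most polynomially in \(x\).
\item \emph{(Kernels.)} Each \(h_{\theta,ij}\), with its \(\theta\)-derivatives up to order three, is bounded and continuous on \([0,A]\times K_\Theta\).
\item \emph{(Stability.)} The link \(\phi_{\theta,i}\) has a Lipschitz constant \(L_{\theta,i}\), understood to be bounded over \(\Theta\). For some \(\varepsilon\in(0,1)\), the matrix \(G^{\rm abs}(\theta)_{ij}=L_{\theta,i}\int_0^A|h_{\theta,ij}(u)|\,\dd u\) has spectral radius at most \(1-\varepsilon\) for all \(\theta\in\Theta\).
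\item \emph{(Identifiability.)} If \(\theta,\theta'\in\Theta\) and, \(\Prob_\theta\)-almost surely, \(\lambda(t;\theta)=\lambda(t;\theta')\) for almost every \(t\), then \(\theta=\theta'\). The matrix \(I(\theta)\) is uniformly nonsingular on \(\Theta_0\).
\item \emph{(Weights.)} \(H\) and its first two \(\theta\)-derivatives are regular families indexed by \(\theta\in\Theta\).
\item \emph{(Moment identification.)} For each \(r>0\), \(\norm{g_H(\theta,\ts)}\) is bounded away from zero over \(\ts\in\Theta_0\) and \(\theta\in\Theta\) with \(\norm{\theta-\ts}\ge r\). The smallest eigenvalues of \(A_H^\top A_H\) and \(\Omega_H\) are bounded away from zero on \(\Theta_0\).
\end{enumerate}
\end{assumption}

\subsection{Rates and limits}
The main theorem is Theorem~2.4 of \citet{DK}.

\begin{theorem}[GMM high-probability rate]\label{thm:rate}
Assume (a)--(c), (e) and (f), and fix \(W\). For every \(c>0\) there are \(C,K<\infty\) such that, for all large \(T\),
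\begin{equation}\label{eq:rate}
\sup_{\ts\in\Theta_0}\Prob_\ts\Bigl(\norm{\hat\theta_H-\ts}>K\sqrt{\log(T)/T}\Bigr)\le CT^{-c}.
\end{equation}
\end{theorem}

The same method gives the companion results, which are their Theorem~2.5, Corollaries~2.6 and~2.7, Theorem~2.10 and Corollary~2.11. Here \(A_H\) and \(\Omega_H\) are evaluated at \(\ts\).

\begin{theorem}[GMM asymptotic normality]\label{thm:an}
In the setting of Theorem~\ref{thm:rate}, for each \(\ts\in\Theta_0\), \(\sqrt T(\hat\theta_H-\ts)\Rightarrow N_p\{0,V_H(W)\}\), where
\[
V_H(W)=(A_H^\top WA_H)^{-1}A_H^\top W\Omega_HWA_H(A_H^\top WA_H)^{-1}.
\]
\end{theorem}

\begin{corollary}[Two-step weighting and almost-sure rates]\label{cor:two}
In the same setting, let \(\tilde\theta\in\Theta\) be an estimator satisfying \eqref{eq:rate}. Let \(\hat\theta_H^{(2)}\) be the GMM estimator with weighting matrix \(\hat\Omega_{H,T}(\tilde\theta)^{-1}\), or the identity when this inverse does not exist.
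\begin{enumerate}[label={\rm(\roman*)}]
\item \(\hat\theta_H^{(2)}\) satisfies \eqref{eq:rate}, and \(\sqrt T(\hat\theta_H^{(2)}-\ts)\Rightarrow N_p\{0,(A_H^\top\Omega_H^{-1}A_H)^{-1}\}\).
\item \(\Prob_\ts\)-almost surely, \(\hat\theta_H-\ts=\mathcal O(\sqrt{\log(T)/T})\) as \(T\to\infty\) through the reals. The same holds for \(\hat\theta_H^{(2)}\) when \(\tilde\theta=\hat\theta_H\).
\end{enumerate}
\end{corollary}

\begin{theorem}[MLE rate and normality]\label{thm:mle}
Under (a)--(d), any measurable maximizer \(\hat\theta_T\) of \(\ell_T\) over \(\Theta\) satisfies \eqref{eq:rate}, and \(\sqrt T(\hat\theta_T-\ts)\Rightarrow N_p\{0,I(\ts)^{-1}\}\) for each \(\ts\in\Theta_0\).
\end{theorem}

\section{Assumptions and scope}\label{sec:scope}
The proof of Theorem~\ref{thm:rate} uses less than is assumed. From (e) it needs only that \(H\) itself is regular, so the weight need not be differentiable. From (f) it does not need the condition on \(\Omega_H\). The first derivative of \(H\) enters only in the limit laws, and the second is never used. Part (c) enters only through a subcritical linear upper bound on the intensity, which is why inhibition needs no separate treatment.

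\begin{remark}[Empty starts]
By Lemma~\ref{lem:empty}, the event \(\{G_0N=\varnothing\}\) has probability at least some \(p_0>0\) that does not depend on \(\ts\). Conditioning on this event gives the process started from an empty history. All the high-probability bounds therefore hold for that process with \(C/p_0\) in place of \(C\), and without a burn-in.
\end{remark}

We do not revisit the Godambe bound, the Le Cam lower bound, or the burn-in for general initial histories in \citet{DK}. These are separate statements, and none of them is used here.

\section{The probabilistic mechanism}\label{sec:mechanism}
The estimating function, its Jacobian, the plug-in covariance and the log-likelihood are all statistics of the form
\begin{equation}\label{eq:S}
S_t(\xi)=\int_0^tZ^0_\xi(G_sN)\,\dd s+\sum_{i=1}^D\int_0^tZ^i_\xi(G_sN)\,\dd N_i(s).
\end{equation}
By compensation and stationarity, \(\E_\ts S_t(\xi)=t\bar S(\xi)\), with \emph{mean rate}
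\[
\bar S(\xi)=\E_\ts\Bigl[Z^0_\xi(G_0N)+\sum_iZ^i_\xi(G_0N)\lambda_i(0;\ts)\Bigr].
\]

\begin{theorem}[Local-window concentration]\label{thm:conc}
Assume (a)--(c). Let \(Z^0,\dots,Z^D\) be regular families indexed by a compact set \(\Xi\subset\R^d\). For every \(c>0\) there are \(C,K<\infty\) such that, for all large \(T\),
\[
\sup_{\ts\in\Theta}\Prob_\ts\Bigl(\sup_{t\le T}\sup_{\xi\in\Xi}|S_t(\xi)-t\bar S(\xi)|>K\sqrt{T\log T}\Bigr)\le CT^{-c}.
\]
Moreover, \(\bar S\) is bounded and Lipschitz on \(\Xi\), uniformly in \(\ts\).
\end{theorem}

This strengthens Theorem~4.1 of \citet{DK}. It has \(\sqrt{\log T}\) in place of \(\log^{q_0}T\), it includes integrals against \(\dd N\), and it holds for all horizons up to \(T\) at once.

To prove it we cut time into blocks of length \(A\). The blocks form a Markov chain, which restarts at each empty block. The exponential supermartingale of \(N\), combined with subcriticality, shows that \(n\) blocks are very unlikely to hold more than a fixed multiple of \(n\) points. A block with few points is followed by an empty one with probability bounded below. Hence the wait for an empty block has an exponential tail, and \(S_t-t\bar S\) is a sum of independent centred variables with all moments, apart from boundary terms.

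Several ingredients are classical. Exponential martingales are a familiar tool in large-deviation work on Hawkes processes \citep[see][]{Zhu}, and the count bound that we prove is known for linear processes by a cluster argument \citep{Leblanc}. Pairing such a bound with a minorization is standard for Markov chains \citep{MT}. The centring of the cycles is the formula of \citet{Kac}, and the tail estimate is the truncation argument of \citet{FN}; \citet{BC} give tail bounds for general regenerative chains. The passage from a uniform law to a rate is the usual minimum-distance argument \citep{PP}.

\section{Discussion}\label{sec:discussion}
Once the uniform law has the right radius, the main theorem reduces to the pathwise inequality
\[
\norm{\hat\theta_H-\ts}\le C\sup_{\theta\in\Theta}\norm{m_T(\theta)-g_H(\theta,\ts)} .
\]
Its constant depends on \(W\) only through the condition number, so estimated weights are covered as well. Uniformity in \(\ts\) comes from the constants in two lemmas, and continuity of the stationary law in the parameter is never needed.

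The method has two limitations. It relies on compact memory, since otherwise an empty window does not erase the past. Also, our lower bound on the probability of an empty window is exponentially small in \(DA\). The constants are therefore poor for long memory or many components, and the argument is unsuited to a growing dimension.

\begin{thebibliography}{99}
\bibitem[Bertail and Cl\'emen\c{c}on(2010)]{BC} Bertail, P. and Cl\'emen\c{c}on, S. (2010). Sharp bounds for the tails of functionals of Markov chains. \emph{Theory Probab. Appl.} 54, 505--515.
\bibitem[Br\'emaud(1981)]{Bremaud} Br\'emaud, P. (1981). \emph{Point Processes and Queues}. Springer.
\bibitem[Br\'emaud and Massouli\'e(1996)]{BM} Br\'emaud, P. and Massouli\'e, L. (1996). Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} 24, 1563--1588.
\bibitem[Costa et~al.(2020)]{CGMT} Costa, M., Graham, C., Marsalle, L. and Tran, V.~C. (2020). Renewal in Hawkes processes with self-excitation and inhibition. \emph{Adv. Appl. Probab.} 52, 879--915.
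\bibitem[Daley and Vere-Jones(2003)]{DVJ} Daley, D.~J. and Vere-Jones, D. (2003). \emph{An Introduction to the Theory of Point Processes}, Vol.~I, 2nd ed. Springer.
\bibitem[Davis and Kresin(2026)]{DK} Davis, L. and Kresin, C. (2026). Optimal estimating equations for compact-memory Hawkes processes. arXiv:2606.22730.
\bibitem[Dzhaparidze and van Zanten(2001)]{DvZ} Dzhaparidze, K. and van Zanten, J.~H. (2001). On Bernstein-type inequalities for martingales. \emph{Stochastic Process. Appl.} 93, 109--117.
\bibitem[Fuk and Nagaev(1971)]{FN} Fuk, D.~Kh. and Nagaev, S.~V. (1971). Probability inequalities for sums of independent random variables. \emph{Theory Probab. Appl.} 16, 643--660.
\bibitem[Graham(2021)]{Graham} Graham, C. (2021). Regenerative properties of the linear Hawkes process with unbounded memory. \emph{Ann. Appl. Probab.} 31, 2844--2863.
\bibitem[Hansen et~al.(2015)]{HRR} Hansen, N.~R., Reynaud-Bouret, P. and Rivoirard, V. (2015). Lasso and probabilistic inequalities for multivariate point processes. \emph{Bernoulli} 21, 83--143.
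\bibitem[Hansen(1982)]{Hansen} Hansen, L.~P. (1982). Large sample properties of generalized method of moments estimators. \emph{Econometrica} 50, 1029--1054.
\bibitem[Kac(1947)]{Kac} Kac, M. (1947). On the notion of recurrence in discrete stochastic processes. \emph{Bull. Amer. Math. Soc.} 53, 1002--1010.
\bibitem[Leblanc(2024)]{Leblanc} Leblanc, T. (2024). Exponential moments for Hawkes processes under minimal assumptions. \emph{Electron. Commun. Probab.} 29. Also arXiv:2505.15253.
\bibitem[Meyn and Tweedie(2009)]{MT} Meyn, S. and Tweedie, R.~L. (2009). \emph{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge University Press.
\bibitem[Pakes and Pollard(1989)]{PP} Pakes, A. and Pollard, D. (1989). Simulation and the asymptotics of optimization estimators. \emph{Econometrica} 57, 1027--1057.
\bibitem[Rebolledo(1980)]{Reb} Rebolledo, R. (1980). Central limit theorems for local martingales. \emph{Z. Wahrsch. Verw. Gebiete} 51, 269--286.
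\bibitem[Sulem et~al.(2024)]{SRR} Sulem, D., Rivoirard, V. and Rousseau, J. (2024). Bayesian estimation of nonlinear Hawkes processes. \emph{Bernoulli} 30, 1257--1286.
\bibitem[Zhu(2013)]{Zhu} Zhu, L. (2013). \emph{Nonlinear Hawkes Processes}. PhD thesis, New York University. arXiv:1304.7531.
\end{thebibliography}

\clearpage
\begin{center}{\Large\bfseries Supplement: Proofs}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}

\section{Concentration via empty windows}\label{app:conc}
Assume (a)--(c) and fix \(\ts\in\Theta\). Write \(\Prob\), \(\E\) and \(\lambda_i(t)\) for \(\Prob_\ts\), \(\E_\ts\) and \(\lambda_i(t;\ts)\). Constants may change from line to line, but \emph{no constant depends on \(\ts\)}.

Put \(\bar h_{ij}=L_{\ts,i}|h_{\ts,ij}|\). Since the links are Lipschitz and the kernels are bounded, there is a constant \(b\) such that
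\begin{equation}\label{eq:linear}
\lambda_i(t)\le b+\sum_j\int_{[t-A,t)}\bar h_{ij}(t-s)\,\dd N_j(s)
\quad\text{and}\quad \lambda_i(t)\le b(1+|G_tN|).
\end{equation}
Define the blocks \(X_n=G_{nA}N\), \(n\in\mathbb Z\). Almost surely no point falls on a block boundary. Besides the compensation formula, we use two textbook facts.

\begin{enumerate}[label={\rm(F\arabic*)}]
\item \emph{Exponential supermartingale} \citep[Chapter~VI]{Bremaud}. If \(f_1,\dots,f_D\ge0\) are bounded deterministic functions with bounded support, then
\[
\E\exp\Bigl\{\sum_i\int f_i\,\dd N_i-\sum_i\int(e^{f_i}-1)\lambda_i\,\dd t\Bigr\}\le1 .
\]
\item \emph{Likelihood formula} \citep[Sections~7.2--7.3]{DVJ}. Let \(\Pi\) be the law of \(D\) independent unit-rate Poisson processes on \([-A,0)\). Given \((X_j)_{j<n}\), the block \(X_n\) has \(\Pi\)-density
\[
\exp\Bigl\{\sum_i\int\log\lambda_i\,\dd N_i-\sum_i\int(\lambda_i-1)\,\dd t\Bigr\},
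\]
where the integrals run over \([(n-1)A,nA)\).
\end{enumerate}
By compact memory, the density in (F2) is a fixed function of \((X_{n-1},X_n)\). So \((X_n)\) is a stationary Markov chain. Since \(\Pi(\{\varnothing\})=e^{-DA}\), (F2) and \eqref{eq:linear} also give, with \(a=DAb\),
\begin{equation}\label{eq:void}
\pi_n:=\Prob(X_n=\varnothing\mid X_j,\ j<n)\ge e^{-a(1+|X_{n-1}|)} .
\end{equation}

\begin{lemma}[Exponential moments of counts]\label{lem:count}
There are \(\delta,C>0\) such that \(\E e^{\delta N(I)}\le e^{C(1+|I|)}\) for every bounded interval \(I\), where \(|I|\) is its length. In particular, all moments of \(|X_n|\) are bounded.
\end{lemma}

\begin{proof}
Let \(G=G^{\rm abs}(\ts)\), \(\rho=1-\varepsilon/2\) and \(v^\top=\1^\top\sum_{k\ge0}(G/\rho)^k\). Then \(v_i\ge1\) and \(v^\top G\le\rho v^\top\). Also \(v_i\le C\), because \((I_D-G/\rho)^{-1}\) is continuous on the compact set of matrices with entries below a given bound and spectral radius at most \(1-\varepsilon\). Rescale \(v\) so that \(1/C\le v_i\le1\).

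Choose \(\beta>0\) so small that \(\rho':=\rho e^{\beta(1+A)}<1\), and set
\[
f_i(t)=\beta v_ie^{-\beta\dist(t,I)},\qquad F=\sum_i\int f_i\,\dd N_i,\qquad F'=\sum_i\int(e^{f_i}-1)\lambda_i\,\dd t .
\]
Both \(F\) and \(F'\) are almost surely finite, since the mean intensity is finite. Applying (F1) to \(f_i\1_{[-R,R]}\) and letting \(R\to\infty\), Fatou's lemma gives \(\E e^{F-F'}\le1\).

We have \(e^{f_i}-1\le e^\beta f_i\), and \(f_i(s+u)\le e^{\beta A}f_i(s)\) for \(0\le u\le A\). By \eqref{eq:linear} and Fubini's theorem,
\begin{align*}
F'&\le e^\beta b\sum_i\int f_i\,\dd t+e^\beta\sum_j\int\Bigl\{\sum_i\int_0^Af_i(s+u)\bar h_{ij}(u)\,\dd u\Bigr\}\dd N_j(s)\\
&\le C(1+|I|)+e^{\beta(1+A)}\sum_j\int\beta(v^\top G)_j\,e^{-\beta\dist(s,I)}\,\dd N_j(s)\ \le\ C(1+|I|)+\rho'F .
\end{align*}
Hence \(\E e^{(1-\rho')F}\le e^{C(1+|I|)}\). Since \(F\ge\beta N(I)\min_iv_i\), the lemma follows.
\end{proof}

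\begin{lemma}[Waiting time for an empty block]\label{lem:empty}
Let \(\tau=\min\{n\ge1:X_n=\varnothing\}\). There are \(p_0,\gamma>0\) such that \(\Prob(X_0=\varnothing)\ge p_0\) and \(\Prob(\tau>n)\le2e^{-\gamma n}\) for all \(n\ge0\).
\end{lemma}

\begin{proof}
By \eqref{eq:void} and Jensen's inequality, \(\Prob(X_0=\varnothing)\ge e^{-a(1+\E|X_0|)}\), which is bounded below by Lemma~\ref{lem:count}.

Given the earlier blocks, \(\1\{X_j\ne\varnothing\}e^{\pi_j}\) has mean \((1-\pi_j)e^{\pi_j}\le1\). Multiplying over \(j\le n\) gives
\begin{equation}\label{eq:product}
\E\bigl[\1\{\tau>n\}e^{\pi_1+\dots+\pi_n}\bigr]\le1 .
\end{equation}
By Lemma~\ref{lem:count} and Markov's inequality, there is a constant \(L\) such that, for \(n\ge1\), the event \(E=\{|X_0|+\dots+|X_{n-1}|\le Ln\}\) has probability at least \(1-e^{-n}\). On \(E\), \eqref{eq:void} and convexity give \(\pi_1+\dots+\pi_n\ge\gamma n\), where \(\gamma=e^{-a(1+L)}\le1\). So \eqref{eq:product} yields \(\Prob(\{\tau>n\}\cap E)\le e^{-\gamma n}\).
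\end{proof}

\begin{proposition}[Block sums]\label{prop:sum}
Let \(Y_j=y(X_{j-1},X_j)\), where \(|y(x,x')|\le B(1+|x|+|x'|)^m\). For every \(c>0\) there are \(C,K\), depending on \(y\) only through \(B\) and \(m\), such that
\[
\Prob\Bigl(\max_{k\le n}\Bigl|\sum_{j=1}^k(Y_j-\E Y_j)\Bigr|>K\sqrt{n\log n}\Bigr)\le Cn^{-c},\qquad n\ge3 .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:count}, all moments of \(Y_j\) are bounded. After enlarging \(B\), we may assume \(\E Y_j=0\).

\emph{Cycles.} Let \(\sigma_0<\sigma_1<\cdots\) be the nonnegative indices of the empty blocks, and let \(\sigma(k)\) be the first of them that is at least \(k\). These are finite by Lemma~\ref{lem:empty} and stationarity. Put
\[
\zeta_l=\sum_{\sigma_{l-1}<j\le\sigma_l}Y_j,\qquad R_k=\sum_{k<j\le\sigma(k)}Y_j .
\]
We have \(\sigma(k)=\sigma_l\) for some \(l\le k\), and then
\begin{equation}\label{eq:cycles}
Y_1+\dots+Y_k=R_0+(\zeta_1+\dots+\zeta_l)-R_k .
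\end{equation}
By stationarity, each \(R_k\) has the law of \(R_0\). By the strong Markov property, the \(\zeta_l\) are independent, and each has the law of \(\sum_{j=1}^\tau Y_j\) given \(X_0=\varnothing\).

\emph{Moments.} Let \(U=\sum_{j=1}^\tau|Y_j|\). For every \(r\ge1\), the Minkowski and Cauchy--Schwarz inequalities and Lemma~\ref{lem:empty} give
\[
\norm{U}_{L^r}\le\sum_{j\ge1}\norm{Y_j}_{L^{2r}}\,\Prob(\tau\ge j)^{1/(2r)}\le C_r .
\]
Now \(|R_0|\le U\) and \(\E|\zeta_1|^r\le\E U^r/p_0\). So all moments of \(R_k\) and \(\zeta_l\) are bounded.

\emph{Centring.} Expand \(\E\zeta_1\) and shift the \(j\)th term back by \(j\) blocks:
\begin{align*}
\Prob(X_0=\varnothing)\,\E\zeta_1&=\sum_{j\ge1}\E\bigl[Y_j\1\{X_0=\varnothing,\ \tau\ge j\}\bigr]\\
&=\sum_{j\ge1}\E\bigl[Y_0\1\{-j\text{ is the largest negative index of an empty block}\}\bigr]=\E Y_0=0 .
\end{align*}
The first equality uses \(\E U<\infty\). The third uses that such an index exists almost surely, again by Lemma~\ref{lem:empty} and stationarity.

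\emph{Tails.} Let \(u=\sqrt{\log(n)/n}\). By Markov's inequality with a high enough moment, outside an event of probability \(Cn^{-c}\), all of \(|R_0|,\dots,|R_n|\) and \(|\zeta_1|,\dots,|\zeta_n|\) are at most \(1/u\). Since \(e^{\min(z,1)}\le1+z+z^2\) for real \(z\) and \(\E\zeta_1=0\), we have \(\E e^{\min(\pm u\zeta_1,1)}\le e^{Cu^2}\). For each \(l\le n\) and either sign, Chernoff's bound gives
\[
\Prob\Bigl(\sum_{i=1}^l\min(\pm u\zeta_i,1)>K\log n\Bigr)\le e^{Cnu^2-K\log n}=n^{C-K}.
\]
Take \(K=C+c+1\) and sum over \(l\) and the two signs. Outside an event of probability \(Cn^{-c}\), the truncation is inactive and \eqref{eq:cycles} is at most \((2+K\log n)/u\le(K+2)\sqrt{n\log n}\) in absolute value, for all \(k\le n\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conc} (local-window concentration)}
\begin{proof}
Let \(B,m\) be common constants in \eqref{eq:regular} for \(Z^0,\dots,Z^D\), and put \(V_j=(1+|X_{j-1}|+|X_j|)^{m+1}\). For \(s\in[(j-1)A,jA)\), the window \(G_sN\) is determined by \((X_{j-1},X_j)\) and has at most \(|X_{j-1}|+|X_j|\) points. Hence any increment of \(S_t(\xi)\) within that block is at most \(CV_j\) in absolute value, and is \(CV_j\)-Lipschitz in \(\xi\). It follows that Proposition~\ref{prop:sum} applies to \(Y_j=S_{jA}(\xi)-S_{(j-1)A}(\xi)\), with constants free of \(\xi\). Since \(\E Y_j=A\bar S(\xi)\) and \(\E V_j\le C\), it also follows that \(\bar S\) is bounded and Lipschitz.

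Write \(\tilde S_t=S_t-t\bar S\) and \(n=\lfloor T/A\rfloor+1\). Choose a \(1/n\)-net of \(\Xi\) with at most \(Cn^d\) points. If \(t\le T\), \(k=\lfloor t/A\rfloor\), and \(\xi'\) is a net point nearest to \(\xi\), then
\[
|\tilde S_t(\xi)-\tilde S_{kA}(\xi')|\le C(1+n\norm{\xi-\xi'})\max_{j\le n}V_j\le2C\max_{j\le n}V_j .
\]
All moments of \(V_j\) are bounded, so \(\max_{j\le n}V_j\le\sqrt n\) outside an event of probability \(Cn^{-c}\). Proposition~\ref{prop:sum} with exponent \(c+d\), and a union bound over the net, give \(|\tilde S_{kA}(\xi')|\le K\sqrt{n\log n}\) for all \(k\le n\) and all net points, outside another such event. As \(n\) is comparable to \(T\), the theorem follows.
\end{proof}

\section{Estimating-map and GMM proofs}\label{app:gmm}
By (a) and (b), the argument of the link in \eqref{eq:model} and its first three \(\theta\)-derivatives are bounded by \(C(1+|G_tN|)\). By the chain rule, \(\lambda\) and its first three \(\theta\)-derivatives are bounded on \(K_\Theta\) by a polynomial in \(|G_tN|\). Since \(K_\Theta\) is convex, \(\lambda\), \(\partial_\theta\lambda\) and \(\partial_\theta^2\lambda\) are regular families. Since \(\lambda_i\ge\underline\lambda\), so are \(1/\lambda_i\) and \(\log\lambda_i\).

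For regular \(H\), each coordinate of \(\Psi_t^H(\theta)\) is thus of the form \eqref{eq:S}, with mean rate \(g_H(\theta,\ts)\). Theorem~\ref{thm:conc} gives, for every \(c>0\) and all large \(T\),
\begin{equation}\label{eq:Delta}
\Prob\Bigl(\Delta_T>K\sqrt{\log(T)/T}\Bigr)\le CT^{-c},\qquad
\Delta_T:=\sup_{\theta\in\Theta}\norm{m_T(\theta)-g_H(\theta,\ts)} .
\end{equation}

\begin{lemma}[Linear growth of the drift]\label{lem:drift}
Let \(H\) be regular, with the smallest eigenvalue of \(A_H^\top A_H\) bounded away from zero on \(\Theta_0\). There are \(\kappa,r>0\) such that
\begin{equation}\label{eq:growth}
\norm{g_H(\theta,\ts)}\ge\kappa\norm{\theta-\ts}
\end{equation}
for all \(\ts\in\Theta_0\) and \(\theta\in\Theta\) with \(\norm{\theta-\ts}\le r\). Under (f), this holds for all \(\theta\in\Theta\), with a smaller \(\kappa\).
\end{lemma}

\begin{proof}
Put \(z=\theta-\ts\) and suppress the time argument \(0\). Then
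\[
-g_H(\theta,\ts)-A_H(\ts)z
=\E\bigl[\{H(\theta)-H(\ts)\}\{\lambda(\theta)-\lambda(\ts)\}\bigr]
+\E\bigl[H(\ts)\{\lambda(\theta)-\lambda(\ts)-D_\theta(\ts)z\}\bigr].
\]
By regularity, Taylor's formula and Lemma~\ref{lem:count}, both terms on the right have norm at most \(C\norm z^2\). The rank condition now gives \eqref{eq:growth} for small \(r\). For \(\norm z>r\), (f) bounds \(\norm{g_H}\) from below, while \(\norm z\) is at most the diameter of \(\Theta\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate} (GMM high-probability rate)}\label{app:rate}
\begin{proof}
Let \(\chi(W)\) be the ratio of the largest to the smallest eigenvalue of \(W\). The estimator minimizes the criterion and \(g_H(\ts,\ts)=0\), so
\[
\norm{m_T(\hat\theta_H)}\le\chi(W)^{1/2}\norm{m_T(\ts)}\le\chi(W)^{1/2}\Delta_T .
\]
By Lemma~\ref{lem:drift},
\begin{equation}\label{eq:basic}
\kappa\norm{\hat\theta_H-\ts}\le\norm{g_H(\hat\theta_H,\ts)}\le\norm{m_T(\hat\theta_H)}+\Delta_T\le\{1+\chi(W)^{1/2}\}\Delta_T .
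\end{equation}
Now apply \eqref{eq:Delta}.
\end{proof}

This completes the proof of the main theorem. The rest of the supplement derives the companion results.

\subsection{Proof of Theorem~\ref{thm:an} (GMM asymptotic normality)}\label{app:an}
\begin{proof}
We follow the linearization of \citet{Hansen}. For later use we allow a random weighting matrix \(W_T\to W\) in probability. Let \(\hat\theta\) be any consistent estimator that satisfies, with probability tending to one,
\begin{equation}\label{eq:foc}
J_T(\hat\theta)^\top W_Tm_T(\hat\theta)=0,\qquad J_T=\partial_\theta m_T .
\end{equation}
The estimator \(\hat\theta_H\) qualifies, by Theorem~\ref{thm:rate} and because \(\ts\) is an interior point of \(\Theta\).

On a closed ball around \(\ts\), the entries of \(TJ_T\) have the form \eqref{eq:S}, with the regular coefficients \(-\partial_\theta(H\lambda)\) and \(\partial_\theta H\). The mean rate of \(TJ_T\) is Lipschitz and equals \(-A_H\) at \(\ts\). Put \(\bar J_T=\int_0^1J_T\{\ts+s(\hat\theta-\ts)\}\,\dd s\). By Theorem~\ref{thm:conc}, both \(J_T(\hat\theta)\) and \(\bar J_T\) tend to \(-A_H\) in probability. Substituting \(m_T(\hat\theta)=m_T(\ts)+\bar J_T(\hat\theta-\ts)\) in \eqref{eq:foc} gives
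\[
\sqrt T(\hat\theta-\ts)=\bigl\{(A_H^\top WA_H)^{-1}A_H^\top W+o_{\Prob}(1)\bigr\}\,T^{-1/2}\Psi_T^H(\ts).
\]

The martingale central limit theorem \citep{Reb} states that square-integrable martingales on \([0,1]\) starting at zero have terminal values converging in law to \(N(0,\Omega)\), provided that their predictable covariations at each time \(s\) tend to \(s\Omega\) in probability and the expected sums of their cubed absolute jumps tend to zero. Apply it to \(s\mapsto T^{-1/2}\Psi_{sT}^H(\ts)\). The covariation is \(s\hat\Omega_{H,sT}(\ts)\), which tends to \(s\Omega_H\) by Theorem~\ref{thm:conc}. The expected sum of cubed jumps is \(T^{-1/2}\sum_i\E[\norm{H_{\cdot i}(0;\ts)}^3\lambda_i(0)]\), which tends to zero. Slutsky's theorem concludes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:two} (two-step weighting and almost-sure rates)}
\begin{proof}
(i) The family \(H\Lambda H^\top\) is regular. Let \(\Delta_T'\) be the supremum over \(\Theta\) of the distance between \(\hat\Omega_{H,T}\) and its mean. By Theorem~\ref{thm:conc}, \(\Delta_T'\) satisfies the bound \eqref{eq:Delta}, and
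\begin{equation}\label{eq:Omega}
\norm{\hat\Omega_{H,T}(\tilde\theta)-\Omega_H(\ts)}\le\Delta_T'+C\norm{\tilde\theta-\ts}.
\end{equation}
The eigenvalues of \(\Omega_H(\ts)\) are uniformly bounded above and away from zero. So, outside an event of probability \(CT^{-c}\), the weighting matrix \(\hat\Omega_{H,T}(\tilde\theta)^{-1}\) exists and has condition number at most a constant. Inequality \eqref{eq:basic} is pathwise and holds for every positive-definite \(W\), so it gives the rate. By \eqref{eq:Omega} the weighting matrix tends to \(\Omega_H^{-1}\) in probability, and Section~\ref{app:an} gives the limit law.

(ii) Apply Theorem~\ref{thm:conc} with \(c=2\) at integer horizons \(n\), and use the Borel--Cantelli lemma. The bound at horizon \(n=\lceil T\rceil\) covers all times up to \(n\), and in particular \(T\). Hence, almost surely, \(\Delta_T\) and \(\Delta_T'\) are \(\mathcal O(\sqrt{\log(T)/T})\) through the reals. Both claims follow from \eqref{eq:basic} and \eqref{eq:Omega}.
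\end{proof}

\section{Likelihood localization}
Write \(\lambda_i(x;\theta)\) for the intensity when the current window is \(x\). For \(\ts,\theta\in\Theta\), define
\[
k(\ts,\theta;x)=\sum_i\Bigl\{\lambda_i(x;\ts)\log\frac{\lambda_i(x;\ts)}{\lambda_i(x;\theta)}-\lambda_i(x;\ts)+\lambda_i(x;\theta)\Bigr\}.
\]
This is nonnegative and continuous in \((\ts,\theta)\), and it vanishes only if \(\lambda(x;\theta)=\lambda(x;\ts)\).

\begin{lemma}[Uniform Kullback--Leibler separation]\label{lem:kl}
Under (a)--(d), for each \(r>0\) there is \(\eta>0\) such that \(\E_\ts k(\ts,\theta;X_0)\ge\eta\) whenever \(\ts\in\Theta_0\), \(\theta\in\Theta\) and \(\norm{\theta-\ts}\ge r\).
\end{lemma}

\begin{proof}
By (F2), the law of \(X_0\) has a \(\Pi\)-density. Restricting to the event \(X_{-1}=\varnothing\) and using \eqref{eq:linear} and Lemma~\ref{lem:empty}, this density is at least
\[
w(x)=p_0\,\underline\lambda^{|x|}e^{-a(1+|x|)}>0,
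\]
which does not depend on \(\ts\). Thus \(\E_\ts k(\ts,\theta;X_0)\ge\int k(\ts,\theta;x)w(x)\,\Pi(\dd x)\). By Fatou's lemma, this integral is lower semicontinuous in \((\ts,\theta)\). If it vanishes, the two intensities agree for \(\Pi\)-almost every window, and so they agree \(\Prob_\ts\)-almost surely at time \(0\). Stationarity, Fubini's theorem and (d) then give \(\theta=\ts\). The integral therefore has a positive infimum on the compact set of pairs in the statement.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mle} (MLE rate and normality)}
\begin{proof}
Let \(H=D_\theta^\top\Lambda^{-1}\). Both \(H\) and \(\partial_\theta H\) are regular, and \(A_H=\Omega_H=I(\ts)\) is uniformly nonsingular. Take \(\kappa,r\) from the first part of Lemma~\ref{lem:drift}. Reduce \(r\) so that the \(r\)-neighbourhood of \(\Theta_0\) lies in the interior of \(\Theta\), and take \(\eta\) from Lemma~\ref{lem:kl}.

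The log-likelihood has the form \eqref{eq:S} with regular coefficients. Its mean rate \(\bar\ell\) satisfies \(\bar\ell(\ts)-\bar\ell(\theta)=\E k(\ts,\theta;X_0)\). By Theorem~\ref{thm:conc}, \(\sup_\Theta|\ell_T/T-\bar\ell|<\eta/2\) outside an event of probability \(CT^{-c}\). When this inequality holds, \(\ell_T(\hat\theta_T)\ge\ell_T(\ts)\) forces \(\bar\ell(\ts)-\bar\ell(\hat\theta_T)<\eta\), so \(\norm{\hat\theta_T-\ts}<r\). The maximizer is then interior, and \(m_T(\hat\theta_T)=0\). By \eqref{eq:growth},
\[
\kappa\norm{\hat\theta_T-\ts}\le\norm{g_H(\hat\theta_T,\ts)}\le\Delta_T ,
\]
and \eqref{eq:Delta} gives the rate. Finally, \(\hat\theta_T\) satisfies \eqref{eq:foc} with \(W_T\) the identity, so Section~\ref{app:an} gives the limit \(N_p\{0,I(\ts)^{-1}\}\).
\end{proof}

\end{document}
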